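\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cmm}{\mathit{cor}}
\newcommand{\imm}{\mathit{ind}}
\newcommand{\vd}{v^{\mathrm{det}}}
\newcommand{\vs}{v^{\mathrm{sto}}}

\title{The Folk Theorem for Three or More Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equilibrium payoffs of infinitely repeated games played by
finite automata. For two players, their limit as the automata grow was
found by \citet{BP93}. For three or more players it has remained open,
because it depends on how well the punishers can correlate their
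actions. We show that if the automata have equal size, then in every
finite game the punishment level converges to the \emph{correlated}
minimax value, which yields a folk theorem. We also find the sharp
exponent up to which this stays true when the deviator is the largest
player. With three players, the threshold is the product of the sizes
of the two punishers.

For automata that toss coins during play, we determine the limiting
punishment level in every three-player game and for all polynomially
related sizes. It is given by a formula involving Wyner's common
information. Our strategies use cryptography, but no hardness
assumptions are needed.
\end{abstract}

\section{Introduction}

Which payoffs can be sustained in a repeated game whose players have
bounded memory? The standard way to make this question precise is to
let each player $i$ choose, possibly at random, a finite automaton with
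$m_i$ states \citep{Ney85,BP93,Ney97}. As in the classical Folk Theorem,
the answer is governed by each player's \emph{punishment level}, the
lowest payoff to which the others can hold him. For two players,
\citet{BP93} showed that if the sizes grow and are polynomially
related, then the punishment level converges to the minimax value of
the stage game.

With three or more players, the stage game has two minimax values. The
punishers can enforce the \emph{independent} minimax by randomizing
separately, and the lower, \emph{correlated} minimax if they share
secret coins. Suppose, for example, that each of three players names a
bit. The first player gets $0$ if the other two name the same bit and
he names the opposite one, and gets $1$ otherwise. His independent
minimax is $3/4$ and his correlated minimax is $1/2$. Ben-Porath's
theorem places the punishment level asymptotically between the two
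values, but does not say where (see also \citealp{Ney97}). Later work
has shown that correlation can be concealed when some punisher is
stronger than the deviator \citep{BN14}, and that it cannot be when the
deviator is far stronger than the punishers \citep{BP19}. To the best
of our knowledge, the limit was not known even for three automata of
the same size.

We approach the problem using an idea of \citet{HPS} (HPS from now on),
who were concerned with a different question, the complexity of finding
an equilibrium. Their punishers treat the moves of the game as a
communication channel, use it to agree on a seed, and then stretch the
seed into a long correlated punishment. Their deviator cannot follow
because he runs in polynomial time and public-key encryption is assumed
secure. An automaton has no limit on its computation, so this argument
is not available to us. We show that the same plan can nevertheless be
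carried out, unconditionally, by exploiting the limit on its memory.

Call the deviator player $0$ and the punishers $1,\ldots,k$. Our first
result (Theorem~\ref{thm:det}) identifies the threshold
\[
m^*=\min_{T\subseteq\{1,\ldots,k\},\ |T|\ge2}\
\Bigl(\prod_{j\in T}m_j\Bigr)^{1/(|T|-1)} .
\]
For polynomially related sizes, if $m_0\le (m^*)^{1-\eps}$, then the
punishment level converges to the correlated minimax in every game. If
$m_0\ge(m^*)^{1+\eps}$, there is a game in which it does not. With three
players, $m^*=m_1m_2$. Thus, in the example, two automata with $m$
states hold an opponent with $m^{1.99}$ states to $1/2$. Equal sizes
are below the threshold for any number of players, so we get a folk
theorem for automata of equal or comparable size
(Corollary~\ref{cor:folkdet}). The strategy is simple. Each punisher
builds one piece of the seed into his automaton, and so needs states
only for the other pieces. The deviator needs states for all of them.

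In the second part of the paper, we consider a deviator who can
remember everything that the punishers can. Now the seed must really be
secret, and our strategy follows HPS more closely. The punishers first
run a key exchange that is secure against bounded storage. They then
use the resulting short seed to keep extracting new shared randomness
from their own recent play, which has more entropy than the deviator
can store. The difficulty is that almost every round must be a round of
punishment. The play must therefore serve both as the output of the
generator and as its source of entropy, and the punishers cannot store
that source either. We handle this by running many linear extractors
in a pipeline.

For \emph{stochastic} automata, which are the space-bounded analogue of
the stateful machines of HPS, we prove that this strategy is optimal in
every three-player game (Theorem~\ref{thm:sto}). If
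$\log m_0/\log\min(m_1,m_2)\to\rho$, then the punishment level converges
to the lowest payoff that can be enforced by alternating among
correlated actions whose average entropy is at least $\rho$ times their
average common information, in the sense of \citet{Wyn75}. The strategy
also works for deterministic automata. In both models it shows that,
whenever the two minimax values differ, no polynomial advantage in size
lets the deviator guarantee his independent minimax
(Corollary~\ref{cor:super}).

Two cases are not fully resolved. For deterministic automata at or
above the threshold, and for four or more stochastic automata when the
deviator is polynomially larger than some punisher, we prove upper and
lower bounds that need not coincide.

The closest earlier work is on concealed correlation. \citet{BN14} show
that strong players can coordinate weak ones against an opponent of
intermediate strength. In our results every punisher may be weaker than
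the deviator. For bounded recall, \citet{Per13} characterizes the
distributions that two players can simulate in front of a passive
observer, and deduces that in some games the punishment level is below
the independent minimax even with equal recall. Our deviator is an
automaton, who chooses what to remember and whose moves may affect the
others. \citet{BP19} bound the amount of concealed correlation by the
ratio of the memory capacities, for both bounded recall and automata.
Our lower bounds follow their approach of charging correlation to the
entropy of the punishers' memory, one block of play at a time. To get
exact constants, we have the deviator parse the play into phrases, as
in the codes of \citet{Tun67}. \citet{GHP16} study pairs of automata
that are correlated from the outset.

Cryptographic punishments were used before HPS by \citet{Gos98,Gos00}.
The bounded-storage model is due to \citet{Mau92}, and our key exchange
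is a variant of that of \citet{CM97}. The use of extractors against
bounded memory comes from \citet{NZ96}, \citet{Lu04}, and
\citet{Vad04}. Playing a long random cycle in place of fresh coins is
Ben-Porath's device.

Section~\ref{sec:prelim} gives the definitions and the two published
tools that we use. Section~\ref{sec:det} proves the threshold theorem
and the folk theorem for deterministic automata. Section~\ref{sec:sto}
treats stochastic automata and larger deviators.

\section{Preliminaries}\label{sec:prelim}

\subsection{One-shot games}

Throughout, $G$ is a fixed game with players $0,1,\ldots,k$, where
$k\ge2$. Player $i$ has a finite set $A_i$ of at least two actions and a
utility function $u_i:A\to[0,1]$, where $A=\prod_iA_i$. For
$Q\in\Delta(A_{-i})$, let
\[
g_i(Q)=\max_{a\in A_i}\E_{z\sim Q}[u_i(a,z)].
\]

\begin{definition}
Player $i$'s \emph{correlated minimax} $\cmm_i$ is the minimum of $g_i$
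over $\Delta(A_{-i})$. His \emph{independent minimax} $\imm_i$ is the
minimum of $g_i$ over product distributions.
\end{definition}

Let $F$ be the convex hull of the payoff vectors of $G$. For
$w\in\mathbb{R}^{k+1}$, let $F(w)=\{x\in F: x_i\ge w_i\text{ for all }i\}$.
We call $w$ \emph{nondegenerate} if some $x\in F$ has $x_i>w_i$ for all
$i$.

When discussing punishment, we take the deviator to be player $0$ and
call the players in $[k]=\{1,\ldots,k\}$ the \emph{punishers}. We write
$g$ for $g_0$, fix $Q^*$ with $g(Q^*)=\cmm_0$, and let
$\Lambda=\log|A_{-0}|\ge2$. Logarithms are to base $2$. All definitions
extend to other deviators by renaming the players.

\subsection{Infinitely repeated games played by automata}

The game $G$ is played infinitely often, and all actions are observed.
A \emph{stochastic automaton} of size $m$ for player $i$ has state set
$[m]$, an initial distribution on $[m]$, an action rule
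$[m]\to\Delta(A_i)$, and a transition rule $[m]\times A\to\Delta([m])$.
Its coins are private. It is \emph{deterministic} if all these
distributions are point masses. A profile of automata induces a finite
Markov chain, so the average payoff over the first $t$ rounds converges
almost surely. A player's payoff is the expectation of this limit.

Given sizes $\vec m=(m_0,\ldots,m_k)$, we consider two models.
\begin{itemize}
\item In the \emph{deterministic model}, which is the classical one, a
strategy for player $i$ is a lottery over deterministic automata of
size $m_i$. The players' lotteries are independent.
\item In the \emph{stochastic model}, a strategy for player $i$ is a
single stochastic automaton of size $m_i$.
\end{itemize}

\begin{definition}
Player $i$'s \emph{punishment level} is the infimum, over the strategies
of the other players, of the supremum of his payoff over his own
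strategies. It is denoted $\vd_i(\vec m)$ in the deterministic model and
$\vs_i(\vec m)$ in the stochastic model. We write $v_i(\vec m)$ in
statements that apply to either model.
\end{definition}

The sizes depend on an integer $K$, and all limits are taken as
$K\to\infty$. Unless we say otherwise, the sizes have \emph{exponents}
$\alpha_0,\ldots,\alpha_k>0$, meaning that
\[
\log m_i=(\alpha_i+o(1))K .
\]
For $T\subseteq[k]$, let $\alpha(T)=\sum_{j\in T}\alpha_j$.

The next lemma reduces the study of equilibrium payoffs to that of
punishment levels. It is the usual trigger-strategy argument, which we
give in Appendix~\ref{app:folk}.

\begin{lemma}\label{lem:folk}
Fix a model and the exponents. Suppose that $v_i(\vec m)\to w_i$ for all
players $i$ and all sizes with these exponents, and that $w$ is
nondegenerate. Then the set of Nash equilibrium payoffs converges to
$F(w)$ in the Hausdorff metric.
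\end{lemma}

As in HPS, a punisher can \emph{broadcast} a string, one bit per round,
by letting two of his actions stand for $0$ and $1$. Meanwhile the other
punishers play fixed actions.

\subsection{Information-theoretic definitions}

\subsubsection{Entropy and distance}

All random variables in entropy expressions take finitely many values.
We write $H$ for entropy and $I$ for mutual information.
\emph{Distance} means total variation distance; note that $g$ is
$1$-Lipschitz. The \emph{total correlation} of $X=(X_1,\ldots,X_l)$ is
$\TC(X)=\sum_jH(X_j)-H(X)$. It equals the least relative entropy of the
law of $X$ with respect to a product distribution.

If $Z=(Z_1,\ldots,Z_k)$ takes values in $A_{-0}$ and $Y$ is another
random variable, let $Q_Y$ be the law of $Z$ given $Y$. The
\emph{value} of $(Y,Z)$ is $\E[g(Q_Y)]$. This is what player $0$ gets by
best responding when he knows $Y$. The inequalities of Pinsker and
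Jensen give
\begin{equation}\label{eq:pinsker}
\E[g(Q_Y)]\ \ge\ \imm_0-\Bigl(\sum_{j\in[k]}H(Z_j|Y)-H(Z|Y)\Bigr)^{1/2}.
\end{equation}

We use the law of large numbers in the following form. If $X\sim Q^n$,
then $-\frac1n\log Q^n(X)\to H(Q)$ in probability. Consequently, for
fixed $\gamma>0$, any set with at most $2^{(H(Q)-\gamma)n}$ elements has
$Q^n$-probability $o(1)$.

\subsubsection{Soft covering}

The following result is due to \citet{Wyn75}; for this form, see
\citet{HV93} and \citet{Cuf13}.

\begin{theorem}\label{thm:cover}
Let $(U,Z)$ be random variables, where $U$ has range $\mathcal U$ and $Z$
has law $Q$, and let $R>I(U;Z)$. There are maps
$C_d:\{0,1\}^{\lfloor Rd\rfloor}\to\mathcal U^d$ with the following
property. Choose $\kappa$ uniformly, and pass the coordinates of
$C_d(\kappa)$ independently through the channel from $U$ to $Z$. Then
the distance between the law of the output and $Q^d$ tends to $0$ as
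$d\to\infty$.
\end{theorem}

\subsubsection{Linear extractors}

We need only the following weak form of the extractors of \citet{Tre01}
and \citet{RRV02}.

\begin{theorem}\label{thm:ext}
Fix $0<a<a'$, and let $n=O(K)$ and $\ell\le aK$. For large $K$, there is
a map $\Ext:\{0,1\}^n\times\{0,1\}^q\to\{0,1\}^\ell$ with
$q=O(\log^3K)$ such that
\begin{itemize}
\item $\Ext(\cdot,\sigma)$ is linear over $\mathbb{F}_2$ for every seed
$\sigma$; and
\item if $X$ takes no value with probability above $2^{-a'K}$, and
$\sigma$ is uniform and independent of $X$, then
$(\sigma,\Ext(X,\sigma))$ is within distance $1/K$ of uniform.
\end{itemize}
\end{theorem}

Given $(X,V)$, let $p(x|v)=\Pr[X=x\mid V=v]$. A standard argument, given
in Appendix~\ref{app:ext}, extends the theorem to an observer who knows
$V$.

\begin{lemma}\label{lem:ext}
The map in Theorem~\ref{thm:ext} can be chosen so that the following
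also holds. If $\Pr[p(X|V)>2^{-a'K}]\le\delta$, and $\sigma$ is uniform
and independent of $(X,V)$, then $(V,\sigma,\Ext(X,\sigma))$ is within
distance $2\delta+1/K$ of $(V,\sigma,\kappa)$, where $\kappa$ is uniform
and independent of $(V,\sigma)$.
\end{lemma}

\section{The punishment level in repeated games played by deterministic
automata}\label{sec:det}

\subsection{Definition of the threshold}

\begin{definition}
The \emph{threshold exponent} for player $0$ is
\[
\theta_0=\min_{T\subseteq[k],\ |T|\ge2}\ \frac{\alpha(T)}{|T|-1}.
\]
\end{definition}

Intuitively, $\theta_0K$ is the length of the longest seed that the
punishers can share if each of them gets one piece of it for free.

\begin{lemma}\label{lem:shares}
If $0<\beta<\theta_0$, there are $\beta_1,\ldots,\beta_k>0$ with sum
$\beta$ such that $\beta-\beta_j<\alpha_j$ for all $j\in[k]$.
\end{lemma}

\begin{proof}
Let $T=\{j\in[k]:\alpha_j<\beta\}$. Then
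$\sum_j\max(\beta-\alpha_j,0)=|T|\beta-\alpha(T)<\beta$. For $|T|\ge2$
this follows from $\beta<\theta_0$, and for $|T|\le1$ it is immediate.
Let $\beta_j$ be $\max(\beta-\alpha_j,0)$ plus a $1/k$ share of the
slack.
\end{proof}

\subsection{Reaching the correlated minimax}

\subsubsection{Preliminaries}

The lemmas in this subsection are used for both models. The first says
that a random cycle of length $K^2$ is as good as fresh randomness
against $2^{O(K)}$ states.

\begin{lemma}\label{lem:cycle}
Let $S$ be a finite set and let $\xi_1,\ldots,\xi_n$ be i.i.d. Suppose
that each $s\in S$ and each value $\xi$ determine a reward
$f(s,\xi)\in[0,1]$ and a next state in $S$, and that
$\E[f(s,\xi_1)]\le v$ for all $s$. Then, with probability at least
$1-|S|e^{-2\eps^2n}$, the average reward along $\xi_1,\ldots,\xi_n$ is at
most $v+\eps$ from every initial state.

In particular, if $\log|S|=O(K)$, $n=K^2$, and $\xi_1,\ldots,\xi_n$ is
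repeated forever, then the expected long-run average reward is at most
$v+o(1)$, where the error depends only on $K$ and $|S|$. The symmetric
statements hold for lower bounds.
\end{lemma}

\begin{proof}
For a fixed initial state, the state at step $t$ is independent of
$\xi_t$. So each reward has conditional expectation at most $v$ given
the past. Apply the Azuma--Hoeffding inequality and take a union bound
over initial states. On the resulting event, the bound holds for every
pass through the cycle. For the second claim, take $\eps=K^{-1/4}$.
\end{proof}

An \emph{$L$-round program of width $w$} is a stochastic automaton with
$w$ states that runs for $L$ rounds and whose rules may depend on the
round number. An automaton of size $wL$ can run it repeatedly. A program
is equivalent to a lottery over deterministic programs of the same
width, since we can draw in advance the outcome of each rule for every
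round, state, and input. The \emph{payoff} in an $L$-round interaction
is the expected average payoff of player $0$.

\begin{lemma}\label{lem:upper}
Suppose that the punishers have $L$-round programs of widths
$w_j\le m_j/(LK^2)$ against which every stochastic automaton of size
$m_0$ has payoff at most $v$. Then $v_0(\vec m)\le v+o(1)$ in both
models.
\end{lemma}

\begin{proof}
The hypothesis covers every initial state of player $0$. So in the
stochastic model the punishers simply repeat their programs with fresh
coins. In the deterministic model, each punisher draws $K^2$ independent
deterministic versions of his program and runs them cyclically. Fix a
deterministic automaton for player $0$, and apply Lemma~\ref{lem:cycle}
with $S=[m_0]$ and with $\xi_t$ the profile of $t$th versions.
\end{proof}

We need a similar lemma for player $0$. Fix the punishers' strategies. A
\emph{configuration} of punisher $j$ is a pair $(M_j,s_j)$ consisting of
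an automaton and its current state. A distribution $\mu$ on profiles
$(M,s)$ of configurations is \emph{admissible} if its marginal on $M$ is
the one given by the punishers' strategies. (In the stochastic model,
$M$ is fixed.) The states may be correlated with each other and with $M$
in any way.

\begin{lemma}\label{lem:lower}
Fix the punishers' strategies in either model. Suppose that, for every
admissible $\mu$, player $0$ has a deterministic $K^2$-round program of
width at most $m_0/K^4$ whose payoff is at least $v$ when the punishers
start from $\mu$. Then he has a strategy with payoff at least $v-o(1)$,
where the error depends only on $K$ and $\vec m$.
\end{lemma}

\begin{proof}
There are finitely many such programs, and the admissible distributions
form a compact convex set. By the minimax theorem, some lottery $\tau$
over programs has payoff at least $v$ against every admissible $\mu$.
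Let $v(M)$ be the minimum over $s$ of the payoff of $\tau$ against
$(M,s)$. Pairing each $M$ with a minimizing $s$ gives an admissible
distribution, so $\E[v(M)]\ge v$.

Draw $K^2$ programs independently from $\tau$. Together they use at most
$m_0$ states. In the deterministic model, player $0$ runs them
cyclically. For each $M$, Lemma~\ref{lem:cycle} with
$S=\prod_{j\in[k]}[m_j]$ shows that he gets at least $v(M)-o(1)$.

In the stochastic model, use Hoeffding's inequality and a union bound
over the $2^{O(K)}$ profiles $s$. For large $K$ there is a draw for which
the uniform mixture of the $K^2$ programs has payoff at least
$v-K^{-1/4}$ against every $s$. Fix this draw. Every $K^2$ rounds, player
$0$ picks one of these programs uniformly at random and runs it.
\end{proof}

\begin{lemma}\label{lem:floor}
In both models, $\liminf v_0(\vec m)\ge\cmm_0$.
\end{lemma}

\begin{proof}
By the minimax theorem, player $0$ has a mixed action that gets at least
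$\cmm_0$ against every profile in $A_{-0}$. Playing it independently in
each round gets at least $\cmm_0$ against any $\mu$. Hence so does some
fixed sequence of actions, which is a program of width $1$. Apply
Lemma~\ref{lem:lower}.
\end{proof}

\subsubsection{The punishment strategy}\label{sec:detstrategy}

Suppose that $\alpha_0<\theta_0$. Fix $\beta\in(\alpha_0,\theta_0)$ and
take $\beta_1,\ldots,\beta_k$ from Lemma~\ref{lem:shares}. A \emph{seed}
is a tuple $x=(x_1,\ldots,x_k)$ with
$x_j\in\{0,1\}^{\lceil\beta_jK\rceil}$. A \emph{table} assigns to each
seed $x$ a sequence $z(x)$ of $K^2$ profiles in $A_{-0}$. The table
plays the role of the pseudorandom function in HPS, and is known to
everyone. Given a table, punisher $j$ uses the following strategy.

\begin{enumerate}
\item Before play starts, draw $x_j$ uniformly, and choose the
deterministic automaton that carries out the next two phases with this
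value of $x_j$.
\item The punishers broadcast $x_1,\ldots,x_k$ in turn. Store $x_i$ for
all $i\ne j$.
\item Play the $j$th coordinate of $z(x)$ cyclically forever, ignoring
player $0$.
\end{enumerate}

The automaton stores the other punishers' pieces and a counter. It has
$O(K^2)2^{(\beta-\beta_j)K}$ states, which is at most $m_j$ for large
$K$.

\begin{lemma}\label{lem:table}
For all $\eps>0$ and all large $K$, there is a table for which every
deterministic automaton of size $m_0$ gets at most $\cmm_0+3\eps$
against this strategy.
\end{lemma}

\begin{proof}
Draw all the entries of the table independently from $Q^*$. Fix a
deterministic automaton $M_0$ of size $m_0$. Say that $x$ is \emph{bad}
for $M_0$ if, from some state, $M_0$ averages more than $\cmm_0+\eps$
over one pass through $z(x)$. By Lemma~\ref{lem:cycle}, each seed is bad
with probability at most $m_0e^{-2\eps^2K^2}\le\eps$. These events are
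independent, and there are at least $2^{\beta K}$ seeds. By Hoeffding's
inequality, the probability that more than a $2\eps$ fraction of the
seeds are bad is at most $\exp(-2\eps^22^{\beta K})$.

The number of automata $M_0$ is at most
\[
m_0\,|A_0|^{m_0}\,m_0^{m_0|A|}=\exp\bigl(2^{(\alpha_0+o(1))K}\bigr).
\]
Since $\alpha_0<\beta$, there is a table in which every $M_0$ has at most
a $2\eps$ fraction of bad seeds. If $x$ is not bad, then $M_0$ averages
at most $\cmm_0+\eps$ in every pass, whatever state the broadcast left it
in. As $x$ is uniform, the lemma follows.
\end{proof}

\subsection{Dealing with a larger deviator}

We now show what player $0$ can do. Roughly, he records the play until
his memory is full, best responds to what he has recorded, and then
erases it and starts again. Each record contains about $\log m_0$ bits
of entropy. Any correlation that he misses during a record must come
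from the punishers' configurations at its start. The argument covers
both models; part (b) is used in Section~\ref{sec:sto}.

\begin{lemma}\label{lem:parse}
Fix the punishers' strategies and an admissible $\mu$. Player $0$ has a
deterministic $K^2$-round program of width at most $m_0/K^4$ whose payoff
against $\mu$ is the value of a pair $(Y,Z)$ with the following
properties.
\begin{enumerate}
\item[(a)] In the deterministic model, for all $T\subseteq[k]$,
\[
\sum_{j\in T}H(Z_j|Y)-H(Z|Y)\le\frac{\alpha(T)}{\alpha_0}H(Z|Y)+o(1).
\]
\item[(b)] In the stochastic model, for all $T\subseteq[k]$ with
$|T|=k-1$, there is a random variable $U$ such that $Z_1,\ldots,Z_k$ are
independent given $(Y,U)$, and
\[
I(U;Z|Y)\le\frac{\alpha(T)}{\alpha_0}H(Z|Y)+o(1).
\]
\end{enumerate}
The error terms depend only on $G$, $K$, and $\vec m$.
\end{lemma}

\begin{proof}
Let $L=K^2$ and $w=\lfloor m_0/K^6\rfloor$, so that
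$\log w=(\alpha_0+o(1))K$. Let $z_t$ be the punishers' profile in round
$t$. The program cuts the $L$ rounds into consecutive \emph{phrases},
the first of which starts in round $1$. If the current phrase started in
round $t'$, then the state before round $t$ is
$V_t=(t',z_{t'},\ldots,z_{t-1})$.

We define the rules by induction on $t$. The rules for earlier rounds,
together with $\mu$, determine the joint law of $(V_t,z_t)$. In round
$t$, the program plays a best response to the law of $z_t$ given $V_t$.
It then ends the phrase if and only if
\[
\prod_{s=t'}^{t}\Pr[z_s\mid V_s]<1/w .
\]
In a state of probability $0$, it plays arbitrarily and ends the phrase.

Let $E_{t'}$ be the event that a phrase starts in round $t'$. If the
phrase continues, the product above is the probability of the new state
given $E_{t'}$. So at most $w$ states are needed for each $t'$ and $t$,
and the width is at most $Lw\le m_0/K^4$.

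Choose $t$ uniformly from $[L]$, and let $Y=(t,V_t)$ and $Z=z_t$. The
program's payoff is the value of $(Y,Z)$. Let
$\nu=\sum_{t'}\Pr[E_{t'}]\in[1,L]$ be the expected number of phrases. In
every phrase except possibly the last, the terms $-\log\Pr[z_s|V_s]$ add
up to more than $\log w$. Hence $L\cdot H(Z|Y)\ge(\nu-1)\log w$, that is,
\begin{equation}\label{eq:phrases}
\frac{\nu}{L}\le\frac{H(Z|Y)}{\log w}+\frac1L .
\end{equation}

Let $\Omega^{t'}_j$ be the configuration of punisher $j$ before round
$t'$, and let $\Omega_j$ be his configuration at the start of the phrase
containing round $t$. We use the subscript $T$ for tuples indexed by
$T$. On the event $E_{t'}$, let $\pi^{t'}$ be the whole phrase that
starts in round $t'$. Whether a phrase has ended is determined by its
starting round and its contents so far. So the chain rule gives, for all
$T\subseteq[k]$,
\begin{equation}\label{eq:chain}
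L\cdot I(\Omega_T;Z|Y)=\sum_{t'}\Pr[E_{t'}]\,
I(\Omega_T^{t'};\pi^{t'}\mid E_{t'}).
\end{equation}
Note also that $Y$ determines the actions of player $0$ in the current
phrase.

For (a), let $\tau_j$ be the lottery of punisher $j$. Automata do not
change during play, so
\[
\Pr[\Omega^{t'}_T=(M_T,s_T)\mid E_{t'}]\le
\frac{\prod_{j\in T}\tau_j(M_j)}{\Pr[E_{t'}]} .
\]
Comparing with the product distribution in which $M_j\sim\tau_j$ and
$s_j$ is uniform, we get
\[
\TC(\Omega_T^{t'}\mid E_{t'})\le\sum_{j\in T}\log m_j+
\log\frac1{\Pr[E_{t'}]} .
\]
By subadditivity of conditional entropy,
\[
\sum_{j\in T}I(\Omega^{t'}_j;\pi^{t'}\mid E_{t'})\le
I(\Omega^{t'}_T;\pi^{t'}\mid E_{t'})+\TC(\Omega^{t'}_T\mid E_{t'}).
\]
Multiply by $\Pr[E_{t'}]/L$ and sum over $t'$. By concavity,
$\sum_{t'}\Pr[E_{t'}]\log(1/\Pr[E_{t'}])\le\nu\log(L/\nu)\le\nu\log L$.
Thus, by \eqref{eq:chain},
\[
\sum_{j\in T}I(\Omega_j;Z|Y)\le
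H(Z|Y)+\frac\nu L\Bigl(\sum_{j\in T}\log m_j+\log L\Bigr).
\]
Since the automata are deterministic, $Z_j$ is a function of
$(Y,\Omega_j)$, so $H(Z_j|Y)\le I(\Omega_j;Z|Y)$. Now (a) follows from
\eqref{eq:phrases}, because $H(Z|Y)\le\Lambda$ and $\log m_j=o(L)$.

For (b), let $U=\Omega_T$. It takes at most $\prod_{j\in T}m_j$ values.
So \eqref{eq:chain} gives $I(U;Z|Y)\le(\nu/L)\sum_{j\in T}\log m_j$, and
the bound follows from \eqref{eq:phrases}.

It remains to check independence. Condition on $E_{t'}$ and
$\Omega_T^{t'}$, so that only one punisher has a random starting state.
Consider a string $z_{t'},\ldots,z_t$ along which the phrase does not end
before round $t$. The punishers' coins are independent, so the
probability of this string is a product of $k$ factors. The $j$th factor
is the probability that automaton $j$ produces its own part of the string
when it is fed the other players' parts; for $j\notin T$, it is averaged
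over the starting state. This factor depends on $z_t$ only through its
$j$th coordinate. Hence the law of $Z$ given $(Y,U)$ is a product.
\end{proof}

The \emph{hiding game} generalizes the example in the introduction. Each
player names a bit. Player $0$ gets $0$ if all the punishers name the bit
opposite to his, and gets $1$ otherwise. Here
$g(Q)=1-\min\{Q(0,\ldots,0),Q(1,\ldots,1)\}$. So $\cmm_0=1/2$, and the
only minimizer $Q^*$ is uniform on the two constant profiles. We can now
prove our first main theorem.

\begin{theorem}\label{thm:det}
For all $k\ge2$ and all exponents:
\begin{enumerate}
\item[(a)] if $\alpha_0<\theta_0$, then $\vd_0(\vec m)\to\cmm_0$ in every
game;
\item[(b)] if $\alpha_0>\theta_0$, then $\liminf\vd_0(\vec m)>\cmm_0$ in
the hiding game;
\item[(c)] in every game,
$\liminf\vd_0(\vec m)\ge\imm_0-\sqrt{\Lambda\,\alpha([k])/\alpha_0}$.
\end{enumerate}
\end{theorem}

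Part (c) is a bound of the kind proved by \citet{BP19}. We include it for
use in Corollary~\ref{cor:super}.

\begin{proof}
Part (a) follows from Lemmas~\ref{lem:floor} and~\ref{lem:table}.

For the other parts, associate with each pair $(Y,Z)$ the vector
\[
\bigl(\E[g(Q_Y)],\,H(Z|Y),\,H(Z_1|Y),\ldots,H(Z_k|Y)\bigr).
\]
These vectors form the convex hull of a continuous image of
$\Delta(A_{-0})$, which is compact. So there is a least value $\Psi$
among the pairs that satisfy
\begin{equation}\label{eq:psi}
\sum_{j\in T}H(Z_j|Y)-H(Z|Y)\le\frac{\alpha(T)}{\alpha_0}H(Z|Y)
\quad\text{for all }T\subseteq[k].
\end{equation}
Compactness also shows that a pair satisfying \eqref{eq:psi} up to $o(1)$
has value at least $\Psi-o(1)$. By Lemmas~\ref{lem:parse}
and~\ref{lem:lower}, $\liminf\vd_0(\vec m)\ge\Psi$. Taking $T=[k]$ and
using \eqref{eq:pinsker} gives (c).

Suppose that $\Psi=1/2$ in the hiding game. Then a minimizing pair has
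$Q_Y=Q^*$ almost surely, so $H(Z_j|Y)=H(Z|Y)=1$ for all $j$. Now
\eqref{eq:psi} says that $|T|-1\le\alpha(T)/\alpha_0$ for all $T$, that
is, $\alpha_0\le\theta_0$. This proves (b).
\end{proof}

\begin{cor}\label{cor:folkdet}
Suppose that $\cmm=(\cmm_0,\ldots,\cmm_k)$ is nondegenerate and that
$\alpha_i<\theta_i$ for every player $i$. Then the set of Nash
equilibrium payoffs in the deterministic model converges to $F(\cmm)$.
The condition on the exponents holds whenever
$\max_i\alpha_i<\frac{k}{k-1}\min_i\alpha_i$, and in particular for
automata of equal size. With three players, it says that each exponent
is less than the sum of the other two.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:det}(a) to each player, and then
Lemma~\ref{lem:folk}. For the sufficient condition, note that
$|T|/(|T|-1)\ge k/(k-1)$ when $2\le|T|\le k$.
\end{proof}

\section{Stochastic automata and secret seeds}\label{sec:sto}

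\subsection{Motivation and definition}

The seed in Section~\ref{sec:detstrategy} is public, and it is useless
once the deviator can store it. Moreover, that strategy relies on a
player remembering the outcome of his initial lottery at no cost. A
stochastic automaton must pay for every coin that it remembers. So we
need a different strategy, and we should expect a different answer.

The answer comes from comparing two rates. Suppose that the punishers
correlate by means of a shared signal $U$, given which they randomize
independently. By soft covering, this consumes $I(U;Z)$ shared bits per
round, where $Z$ is their action profile. Recording the play costs the
deviator $H(Z)$ bits per round. Intuitively, the correlation stays
concealed if his memory fills up before their shared bits run out. The
punishers may also alternate among several distributions, according to
a public variable $Y$.

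\begin{definition}
A \emph{scheme} is a triple $(Y,U,Z)$ of finitely valued random
variables such that $Z\in A_{-0}$ and $Z_1,\ldots,Z_k$ are independent
given $(Y,U)$. Its value is the value of $(Y,Z)$. For $\rho>0$, let
\[
\Phi_0(\rho)=\inf\bigl\{\E[g(Q_Y)] : (Y,U,Z)\text{ is a scheme and }
\rho\,I(U;Z|Y)\le H(Z|Y)\bigr\}.
\]
\end{definition}

For a given pair $(Y,Z)$, the least possible $I(U;Z|Y)$ is the expected
Wyner common information of $Q_Y$. By Carath\'eodory's theorem, it is
enough to let $Y$ take three values and $U$ take $|A_{-0}|+1$ values. So
$\Phi_0(\rho)$ is the solution of a finite-dimensional optimization
problem in the stage game.

\begin{lemma}\label{lem:phi}
For all $\rho>0$ and $\eps\in(0,1)$:
\begin{enumerate}
\item[(a)] every scheme with $\rho I(U;Z|Y)\le H(Z|Y)+\eps$ has value at
least $\Phi_0(\rho)-\eps$;
\item[(b)] there is a scheme of value at most $\Phi_0(\rho)+\eps$ in
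which $Y$ has rational probabilities and
$\max(\rho,1)\,I(U;Z|Y)<H(Z|Y)$;
\item[(c)] if $\rho\le1$, then $\Phi_0(\rho)=\cmm_0$;
\item[(d)] $\Phi_0(\rho)\ge\imm_0-\sqrt{k\Lambda/\rho}$;
\item[(e)] if $\cmm_0<\imm_0$, then $\Phi_0(\rho)<\imm_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $I=I(U;Z|Y)$ and $H=H(Z|Y)$; we always have $I\le H$. Given a
scheme, modify it so that, with probability $\eps$, $Y$ takes a new
value, $U$ is constant, and $Z$ is uniform. This replaces $I$ by
$(1-\eps)I$ and $H$ by $(1-\eps)H+\eps\Lambda$, and raises the value by at
most $\eps$. Part (a) follows. For (b), apply the modification with
$\eps/3$ to a feasible scheme within $\eps/3$ of the infimum. The
required inequality is then strict, so it survives a small perturbation
of the law of $Y$. For (c), every scheme has value at least $\cmm_0$, and
we can take $Y$ constant and $U=Z\sim Q^*$.

For (d), conditional independence gives
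\[
\sum_jH(Z_j|Y)-H(Z|Y)=\sum_jI(U;Z_j|Y)-I\le(k-1)I\le k\Lambda/\rho
\]
for every feasible scheme. Now use \eqref{eq:pinsker}.

For (e), by (c) we may assume that $\rho\ge1$. Take a product
distribution that attains $\imm_0$, and let player $1$ switch to a
uniform action with probability $\delta$. Call the result $P_\delta$.
Some action of player $1$ now has probability in $[\delta/|A_1|,1/2]$, so
$H(P_\delta)\ge(\delta/|A_1|)\log(1/\delta)$. Let
$p=H(P_\delta)/(2\rho\Lambda)\le1/2$. With probability $p$, let $Y=1$ and
$U=Z\sim Q^*$. Otherwise, let $Y=0$, let $U$ be constant, and let
$Z\sim P_\delta$. Then $\rho I\le\rho p\Lambda=H(P_\delta)/2\le H$, so the
scheme is feasible. Its value is at most
$\imm_0+\delta-p(\imm_0-\cmm_0)$. Since $p/\delta\to\infty$ as
$\delta\to0$, this is less than $\imm_0$ for small $\delta$.
\end{proof}

\subsection{The punishment strategy}

Let $\alpha_{\min}=\min_{j\in[k]}\alpha_j$ and
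$\rho=\alpha_0/\alpha_{\min}$. Fix $\eps\in(0,1)$ and a scheme as in
Lemma~\ref{lem:phi}(b). We construct programs for the punishers that run
for $O(K)$ rounds and hold player $0$ to $\Phi_0(\rho)+O(\eps)$.

We first absorb $Y$ into the timing. Let $y_1,\ldots,y_c$ be a list whose
empirical distribution is the law of $Y$. Let $(\bar U,\bar Z)$ consist of
$c$ independent pairs, the $i$th of which has the law of $(U,Z)$ given
$Y=y_i$. We call an element of $(A_{-0})^c$ a \emph{letter}; it takes $c$
rounds to play. Let $\bar Q$ be the law of $\bar Z$ and let
$h=H(\bar Z)$. Then $\max(\rho,1)I(\bar U;\bar Z)<h$. If the punishers all
know $\bar U$, they can play $\bar Z$ using only their private coins.

Choose constants $R$ and $R'$ with $I(\bar U;\bar Z)<R<R'<h$ and
$\rho R<h$. Then $\alpha_0/h<\alpha_{\min}/R$. Choose $\lambda$ strictly
between these two numbers, and then an integer $r\ge2$ so large that
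\begin{equation}\label{eq:params}
(1+1/r)\lambda R<\alpha_{\min}
\qquad\text{and}\qquad
\alpha_0+\lambda R'/r<\lambda h .
\end{equation}
Let $d=\lfloor\lambda K/r\rfloor$. A \emph{block} is a sequence of $d$
letters, and a \emph{window} is a sequence of $r$ blocks. We encode
letters as bit strings of a fixed length, so a window has $O(K)$ bits.
Let $C=C_d$ be the map from Theorem~\ref{thm:cover} for $(\bar U,\bar Z)$
and $R$. Let $\Ext$ be the map from Lemma~\ref{lem:ext} that takes a
window to $\lfloor Rd\rfloor$ bits, with $a=\lambda R/r$ and
$a'=\lambda R'/r$. Let $q=O(\log^3K)$ be its seed length.

For the key exchange, choose integers $B$ and $J$ such that
\[
\frac{\alpha_0}{\eps B}<\frac{\alpha_{\min}}2
\qquad\text{and}\qquad (1-B^{1-k})^J\le\eps,
\]
and let $\ell_0=\lceil\alpha_0K/(\eps JB)\rceil$. Let $N$ be a constant,
which we fix below. Let $\Ext_0$ be the map from Lemma~\ref{lem:ext} that
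takes $\ell_0$ bits to $Nq$ bits, with constants
$a'_0=\alpha_0/(2\eps JB)$ and $a_0=a_0'/2$. Note that
$a_0'K\le\ell_0/2$.

The punishers ignore player $0$ throughout the following three phases.

\begin{enumerate}
\item \emph{Agree on a secret seed.}
\begin{enumerate}
\item Consider an array with $J$ rows and $B$ columns. Each punisher
privately selects one cell in each row, uniformly and independently.
\item For each cell in turn, player $1$ broadcasts a fresh uniform string
of $\ell_0$ bits. Each punisher stores the strings of the cells that he
selected.
\item The punishers broadcast their selections. Player $1$ picks
uniformly a cell that all of them selected, and broadcasts its name. If
there is no such cell, the exchange \emph{fails}.
\item Player $1$ broadcasts a uniform seed $\sigma'$ for $\Ext_0$. Each
punisher computes $\sigma=\Ext_0(x,\sigma')$, where $x$ is the string of
the chosen cell. (If the exchange failed, $\sigma$ is all zeros.) He
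splits $\sigma$ into $q$-bit seeds $\sigma_{r+1},\ldots,\sigma_{r+N}$, and
erases everything else.
\end{enumerate}
\item \emph{Fill the first window.} Player $1$ draws $rd$ letters
independently from $\bar Q$, one at a time, and broadcasts their
encodings. These letters form blocks $z_1,\ldots,z_r$.
\item \emph{Punish.} For $b=r+1,\ldots,r+N$, let
\[
X_b=(z_{b-r},\ldots,z_{b-1})\qquad\text{and}\qquad
\kappa_b=\Ext(X_b,\sigma_b).
\]
The punishers play $d$ letters, using the coordinates of $C(\kappa_b)$ as
the successive values of $\bar U$. The block that they play is $z_b$.
\end{enumerate}

Phase 1 takes $(\alpha_0/\eps+o(1))K$ rounds, and phase 2 takes $O(K)$
rounds, with a constant that does not depend on $N$. Phase 3 takes $Ncd$
rounds. We fix $N$ so that, for large $K$, the first two phases make up at
most an $\eps$ fraction of the total.

The punishers may not have room for a window. The next lemma shows that
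they do not need it.

\begin{lemma}\label{lem:width}
There is a constant $\gamma>0$ such that, for large $K$, each punisher's
program has width at most $2^{(\alpha_{\min}-\gamma)K}$.
\end{lemma}

\begin{proof}
In phase 1, a punisher stores $J\ell_0+O(\log^3K)$ bits, which is at most
$(\alpha_{\min}/2+o(1))K$. After that, he stores $\sigma$, the current
letter, and one register of $\lfloor Rd\rfloor$ bits for each $\kappa_b$
that is in use. The register for $\kappa_b$ is set to zero at the start of
block $b-r$. Since $\Ext(\cdot,\sigma_b)$ is linear, $\kappa_b$ is a sum of
one term for each letter of $X_b$, and he adds each term as soon as he has
seen the letter. The register is released at the end of block $b$. So at
most $r+1$ registers are in use at any time, and they take at most
$(1+1/r)\lambda RK$ bits. The claim follows from the first inequality in
\eqref{eq:params}.
\end{proof}

For the next two lemmas, fix a stochastic automaton of size $m_0$ for
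player $0$. The error terms do not depend on which one it is.

\begin{lemma}\label{lem:key}
Let $V'$ be the state of player $0$ at the end of phase 1. Then
$(V',\sigma)$ is within distance $5\eps+o(1)$ of a pair in which $\sigma$ is
uniform and independent of $V'$.
\end{lemma}

\begin{proof}
In each row, all the punishers select the same cell with probability
$B^{1-k}$. So the exchange fails with probability at most $\eps$. We
condition on success from now on.

Let $V$ be the state of player $0$ at the end of step 1(b). The selections
and the chosen cell are independent of the strings and $V$, since they do
not affect play until step 1(c). By symmetry, the chosen cell is uniform.
Let $W$ consist of $V$, the selections, and the chosen cell. The $JB$
strings together have entropy at least $JB\ell_0-\log m_0$ given $V$. By
subadditivity,
\[
H(x|W)\ge\ell_0-\frac{\log m_0}{JB}\ge(1-\eps-o(1))\ell_0 .
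\]
Let $\delta=\Pr[p(x|W)>2^{-\ell_0/2}]$. For each value of $W$, at most
$2^{\ell_0/2}$ strings have conditional probability above $2^{-\ell_0/2}$.
Hence
\[
H(x|W)\le1+\delta\ell_0/2+(1-\delta)\ell_0 ,
\]
and so $\delta\le2\eps+o(1)$. By Lemma~\ref{lem:ext},
$(W,\sigma',\sigma)$ is within $4\eps+o(1)$ of a triple in which $\sigma$ is
uniform and independent of $(W,\sigma')$. The state $V'$ is a function of
$(W,\sigma')$ and fresh coins of player $0$. Adding back the probability
of failure gives the lemma.
\end{proof}

\begin{lemma}\label{lem:pipeline}
Suppose that phase 2 starts with $\sigma$ uniform and independent of the
state of player $0$. For $r<b\le r+N$, let $V_b$ be his state at the start
of block $b$. Then $(V_b,z_b)$ is within distance $o(1)$ of a pair in which
$z_b$ has law $\bar Q^d$ and is independent of $V_b$.
\end{lemma}

\begin{proof}
The seed $\sigma_b$ affects no action before block $b$. So it is uniform
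and independent of $(X_b,V_b)$. We use this fact twice.

We first show, by induction on $b$, that the law of $X_b$ is within $o(1)$
of $\bar Q^{rd}$. For $b=r+1$ the two are equal. For the inductive step,
we may pretend that $X_b$ has law exactly $\bar Q^{rd}$, since this changes
the law of $X_{b+1}$ by only $o(1)$. Let $W=(z_{b-r+1},\ldots,z_{b-1})$.
Then $p(X_b|W)=\bar Q^d(z_{b-r})$. Since $a'K=R'd+O(1)$ and $R'<h$, this
is at most $2^{-a'K}$ with probability $1-o(1)$. By Lemma~\ref{lem:ext},
up to distance $o(1)$, $\kappa_b$ is uniform and independent of $W$. The
block $z_b$ is generated from $\kappa_b$ using fresh coins. So, by
Theorem~\ref{thm:cover}, $X_{b+1}=(W,z_b)$ is within $o(1)$ of
$\bar Q^{rd}$. As $N$ is constant, the errors add up to $o(1)$.

We now show that player $0$ knows too little about $X_b$. Call a window $X$
\emph{heavy} if $\Pr[X_b=X\mid V_b=v]>2^{-a'K}$ for some state $v$ of
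positive probability. The number of heavy windows is at most
\[
m_02^{a'K}=2^{(\alpha_0+\lambda R'/r+o(1))K}.
\]
On the other hand, $rdh=(\lambda h+o(1))K$. By the second inequality in
\eqref{eq:params}, the heavy windows have probability $o(1)$ under
$\bar Q^{rd}$, and hence also under the law of $X_b$. Thus
$\Pr[p(X_b|V_b)>2^{-a'K}]=o(1)$. By Lemma~\ref{lem:ext}, up to distance
$o(1)$, $\kappa_b$ is uniform and independent of $V_b$. Another
application of Theorem~\ref{thm:cover} completes the proof.
\end{proof}

\subsection{Computing the punishment level}

We can now prove our second main theorem. Let
$\alpha_{\mathrm{rest}}=\alpha([k])-\max_{j\in[k]}\alpha_j$. When there are
two punishers, $\alpha_{\mathrm{rest}}=\alpha_{\min}$.

\begin{theorem}\label{thm:sto}
For all games and all exponents:
\begin{enumerate}
\item[(a)] in both models,
$\limsup v_0(\vec m)\le\Phi_0(\alpha_0/\alpha_{\min})$;
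\item[(b)] $\liminf\vs_0(\vec m)\ge\Phi_0(\alpha_0/\alpha_{\mathrm{rest}})$.
\end{enumerate}
In particular, in every three-player game,
\[
\lim\vs_0(\vec m)=\Phi_0\Bigl(\frac{\alpha_0}{\min(\alpha_1,\alpha_2)}\Bigr).
\]
\end{theorem}

\begin{proof}
For (a), consider the programs above. The punishers ignore player $0$, so
his expected payoff in block $b$ is determined by the joint law of
$(V_b,z_b)$. Suppose that $z_b$ has law $\bar Q^d$ and is independent of
$V_b$. Then, in the $i$th round of each letter, the punishers' profile has
law $Q_{y_i}$ and is independent of his action. So he averages at most
$\frac1c\sum_ig(Q_{y_i})\le\Phi_0(\rho)+\eps$ in the block.

Play after phase 1 depends on that phase only through $(V',\sigma)$. By
Lemmas~\ref{lem:key} and~\ref{lem:pipeline}, his actual expected average
in phase 3 is therefore at most $\Phi_0(\rho)+6\eps+o(1)$. The first two
phases add at most $\eps$. The programs run for $O(K)$ rounds, so by
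Lemma~\ref{lem:width} they meet the width requirement of
Lemma~\ref{lem:upper}. Hence
$\limsup v_0(\vec m)\le\Phi_0(\rho)+7\eps$, and $\eps$ was arbitrary.

For (b), let $T$ consist of all the punishers except one with the largest
exponent, and let $\rho'=\alpha_0/\alpha_{\mathrm{rest}}$. For any
strategies of the punishers and any admissible $\mu$,
Lemma~\ref{lem:parse}(b) gives a program whose payoff is the value of a
scheme with $\rho'I(U;Z|Y)\le H(Z|Y)+o(1)$. By Lemma~\ref{lem:phi}(a),
this value is at least $\Phi_0(\rho')-o(1)$. Now apply
Lemma~\ref{lem:lower}.
\end{proof}

\begin{cor}\label{cor:folksto}
In the stochastic model, the set of Nash equilibrium payoffs converges to
$F(w)$ in each of the following cases, provided that $w$ is nondegenerate:
\begin{enumerate}
\item[(a)] there are three players, the exponents are arbitrary, and
$w_i=\Phi_i(\alpha_i/\min_{j\ne i}\alpha_j)$;
\item[(b)] there are any number of players, the exponents are equal, and
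$w=\cmm$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:folk}, it suffices to show that
$\vs_i(\vec m)\to w_i$. In case (a), this is Theorem~\ref{thm:sto}. In
case (b), it follows from Theorem~\ref{thm:sto}(a),
Lemma~\ref{lem:phi}(c), and Lemma~\ref{lem:floor}.
\end{proof}

Finally, we can say exactly how large the deviator must be to guarantee
the punishment level of the classical Folk Theorem. The ``if'' direction
is the phenomenon found by \citet{BP19}. The ``only if'' direction shows
that their separation of capacities is needed in every game where
correlation matters.

\begin{cor}\label{cor:super}
Suppose that $\cmm_0<\imm_0$, that the punishers' sizes have positive
exponents, and that $m_0$ is an arbitrary function of $K$. In both models,
$\liminf v_0(\vec m)\ge\imm_0$ if and only if $(\log m_0)/K\to\infty$.
\end{cor}

\begin{proof}
The punishment level is nondecreasing in $m_0$. If
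$(\log m_0)/K\to\infty$, we can therefore apply our lower bounds with
arbitrarily large $\alpha_0$. Use Theorem~\ref{thm:det}(c) in the
deterministic model, and Theorem~\ref{thm:sto}(b) with
Lemma~\ref{lem:phi}(d) in the stochastic model. Otherwise, there is an
integer $\alpha_0$ such that $m_0\le2^{\alpha_0K}$ for infinitely many $K$.
Then Theorem~\ref{thm:sto}(a) and Lemma~\ref{lem:phi}(e) give
$\liminf v_0(\vec m)\le\Phi_0(\alpha_0/\alpha_{\min})<\imm_0$.
\end{proof}

\appendix
\section*{APPENDIX}

\section{From Punishment Levels to Equilibria}\label{app:folk}

\begin{proof}[Proof of Lemma~\ref{lem:folk}]
Every equilibrium payoff lies in $F$ and gives each player $i$ at least
$v_i(\vec m)$. So every limit point of equilibrium payoffs lies in $F(w)$.

Consider the vectors $x$ that satisfy $x_i>w_i$ for all $i$ and are the
average payoff of a finite sequence of action profiles. Since $w$ is
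nondegenerate, these vectors are dense in $F(w)$. As $F(w)$ is compact, it
suffices to show that each of them is an equilibrium payoff for all large
$K$.

Fix such an $x$ and its sequence. For each $i$, replacing $m_j$ by
$\lfloor m_j/(2k)\rfloor$ for all $j\ne i$ does not change the exponents.
So, for large $K$, the other players have strategies of these smaller
sizes against which every automaton of size $m_i$ gets less than $x_i$.

Each player follows the sequence cyclically until someone departs from it.
If player $i$ is the first to do so (with ties broken by index), the others
switch to their strategies against $i$, and $i$ plays a fixed action. In
the deterministic model, each player draws his $k$ punishment automata
independently before play starts. Player $j$ needs at most $m_j/2+O(1)$
states.

Now suppose that player $i$ uses some other automaton of size $m_i$. If he
never departs from the sequence, his limit average is $x_i$. Otherwise,
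condition on the round in which he first departs and on his state after
that round. These are independent of the lotteries and coins used in the
punishment, and from then on he is again an automaton of size $m_i$. So
his conditional expected limit average is less than $x_i$. Thus no
deviation is profitable.
\end{proof}

\section{Extraction with Side Information}\label{app:ext}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Apply Theorem~\ref{thm:ext} with $a''=(a+a')/2$ in place of $a'$. For each
value $v$ of $V$, let
$\delta_v=\Pr[p(X|v)>2^{-a'K}\mid V=v]$.

Suppose that $\delta_v\le1/2$. Conditional on $V=v$ and on
$p(X|v)\le2^{-a'K}$, no value of $X$ has probability above
$2\cdot2^{-a'K}$, which is at most $2^{-a''K}$ for large $K$. So, given
$V=v$, the pair $(\sigma,\Ext(X,\sigma))$ is within $\delta_v+1/K$ of
uniform. If $\delta_v>1/2$, then this distance is at most $1<2\delta_v$. In
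both cases it is at most $2\delta_v+1/K$, and averaging over $v$ gives the
lemma.
\end{proof}

\end{document}
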